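\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\def \R {\mathbf{R}}
\def \Z {\mathbf{Z}}
\def \bd {\partial}
\def \x {\times}
\def \Om {\Omega}
\def \Int {\operatorname{int}}
\def \tb {\operatorname{tb}}

\begin{document}

\title{Exotic drums in $\R^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that one cannot hear the smooth structure of a Euclidean domain. There are bounded simply connected domains in $\R^4$, with piecewise smooth boundary, which have the same Dirichlet and Neumann spectra and are carried one to the other by a homeomorphism of $\R^4$, but which are not diffeomorphic.
\end{abstract}
\maketitle

\section{Introduction}

This paper settles a form of Kac's question \cite{K}: do the spectrum and the topology of a bounded Euclidean domain determine its diffeomorphism type? We show that in $\R^4$ they do not, even for simply connected domains, and even if one listens to differential forms of every degree. This is the lowest possible dimension, since smooth structures are unique in dimensions at most three. Isospectral domains which are not congruent were first constructed by Urakawa \cite{U} in dimensions four and higher, and by Gordon, Webb, and Wolpert \cite{GWW} in the plane. Those domains are all diffeomorphic to balls. Closed isospectral manifolds with different topology go back to Vign\'eras \cite{V} and Ikeda \cite{I}, but their constructions do not produce domains. We know of no earlier isospectral Euclidean domains which are homeomorphic but not diffeomorphic. Some boundary regularity should be required, because deleting a closed set of zero capacity can change the topology of a domain without changing its spectrum. Our domains are manifolds with corners.

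The construction has three steps. The first is to reflect a $4$-dimensional tile in three of its faces, following the two patterns of the `propeller' pair of Buser, Conway, Doyle, and Semmler \cite{BCDS}. The results are isospectral by transplantation, the form of Sunada's method \cite{S} due to Buser \cite{Bu} and B\'erard \cite{Be}. The second step is to give the tile a symmetry which exchanges the two patterns and which exists only topologically. We obtain it from Akbulut's cork \cite{A}. The third step is to tell the two smooth structures apart. For this we use minimal genus, as in the work of Akbulut and Matveyev \cite{AM} and Akbulut and Yasui \cite{AY}. Minimal genus has also been combined with reflections, for a different purpose, in \cite{DHHRS}.

The main difficulty is that both domains contain the same number of tiles, and each face is used for gluing the same number of times. So it does not help merely to put something exotic in the tile. What differs is the way the tiles are grouped. If one face is ignored, each pattern falls into chains of four, two, and one tiles, as in Chapman's disconnected drums \cite{C}, and the two short chains of length two are glued along different faces. We arrange that the fundamental group at infinity detects this chain.

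In \S2 we describe the unfolding of a tile and prove that it gives isospectral, homeomorphic domains. In \S3 we construct our tile and prove the main result, Theorem~\ref{main}. The domains there have the homotopy type of a wedge of four $2$-spheres. We have not obtained contractible examples, and in \S4 we show that this construction cannot provide them.

\section{Unfolding}

We need some notation before stating the theorem of this section. Let $B_a$, $B_b$, $B_c$ be disjoint smooth closed $4$-balls in $S^4$, and let $Q$ be the complement of their interiors. A \emph{tile} is a compact connected $4$-dimensional submanifold $D\subset Q$, with corners, which meets each sphere $\bd B_s$ in a nonempty compact $3$-manifold $F_s$, called a \emph{face}. The rest of $\bd D$ is to be transverse to $\bd Q$. We also require that $Q\smallsetminus D$ be connected and meet each $\bd B_s$. The tile is \emph{topologically symmetric} if some homeomorphism of $S^4$ preserves $D$ and $B_c$ and interchanges $B_a$ and $B_b$. In topological arguments we introduce and round corners without comment.

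Consider two triples of involutions of the set $\{0,1,\dots,6\}$:
\begin{alignat*}{3}
a_1&=(01)(36), &\qquad b_1&=(02)(14), &\qquad c_1&=(03)(25),\\
a_2&=(01)(25), & b_2&=(02)(36), & c_2&=(03)(14).
\end{alignat*}
For $i=1,2$, join $x$ to $y$ by an edge of color $s\in\{a,b,c\}$ whenever $s_i$ transposes $x$ and $y$. This gives a tree $\Gamma_i$ with three arms of length two, centered at $0$. Form $\Om_i$ from seven copies $D_0,\dots,D_6$ of $D$ by gluing $D_x$ to $D_y$ by the identity of $F_s$, for each such edge. We call $\Om_1$ and $\Om_2$ the \emph{unfoldings} of $D$.

On a bounded Lipschitz domain, let $d$ be the exterior derivative, defined on those $L^2$ forms whose distributional derivative lies in $L^2$. The Hodge Laplacian with absolute boundary conditions is $dd^*+d^*d$. Conjugation by the Hodge star gives the Laplacian with relative boundary conditions. On functions these are the Neumann and Dirichlet Laplacians respectively. We say that two domains are \emph{isospectral} if these operators are unitarily equivalent in every degree, for both boundary conditions.

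\begin{thm}\label{unfold}
The unfoldings of a tile $D$ can be embedded in $\R^4$ so that their interiors are isospectral Lipschitz domains with piecewise smooth boundary. If $D$ is topologically symmetric, then the embeddings can be chosen so that a homeomorphism of $\R^4$ carries $\Om_1$ onto $\Om_2$.
\end{thm}

\begin{proof}
Choose a Y-shaped graph in $Q\smallsetminus D$ with one end on each $\bd B_s$. The union of the balls $B_s$ with a thin neighborhood of this graph is a $4$-ball. By the disk theorem, the closure $Q_0$ of its complement is also a $4$-ball. It contains $D$, and it meets the spheres $\bd B_s$ in three disjoint $3$-balls.

Let $\Delta$ be an equilateral triangle with sides $a,b,c$, and let $H\subset\Delta$ be a hexagon obtained by cutting off its corners. Identify $Q_0$ with $H\x D^2\subset\R^2\x\R^2$ so that $Q_0\cap\bd B_s$ lies over the side $s$. We may assume that near $F_s$ the tile is the product of $F_s$ with an interval perpendicular to that side. Let $r_s$ be the reflection of $\R^4$ in the hyperplane containing $F_s$. Set $w_0=1$, and set $w_y=w_xr_s$ whenever $x$ and $y$ are joined in $\Gamma_i$ by an edge of color $s$. The $w_x$ are distinct words of length at most two in the reflection group of $\Delta$. Two of the triangles $w_x(\Delta)$ share a side only when the corresponding vertices are adjacent in $\Gamma_i$. Hence $G_i=\bigcup w_x(Q_0)$ is a $4$-ball in $\R^4$, and $\bigcup w_x(D)$ is a copy of $\Om_i$. Its only corners are right angles along the boundaries of the unglued faces.

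Next we transplant. On $(\Z/2)^3$ consider the three linear involutions
\[ (x,y,z)\mapsto (x+y,y,z),\quad (x,y+z,z),\quad (x,y,z+x). \]
They act on the nonzero vectors as $a_1,b_1,c_1$ if we number these vectors in the order $111$, $011$, $101$, $110$, $001$, $100$, $010$. Their transposes act as $a_2,b_2,c_2$ if we use the order $111$, $101$, $110$, $011$, $001$, $100$, $010$. An invertible matrix and its inverse transpose fix the same number of vectors, so the two real permutation representations have the same character. Thus there is an orthogonal $7\x7$ matrix $T$ with $Ts_1=s_2T$ for $s=a,b,c$, where we regard permutations as matrices.

An $L^2$ form $\omega$ on $\Om_i$ is the same as a column of seven forms $\omega_x=w_x^*\omega$ on $D$. Multiplication by $T$ therefore defines a unitary map from forms on $\Om_1$ to forms on $\Om_2$. Suppose that $\omega$ is smooth up to the boundary of $\Om_1$. Then the pullback of the column $(\omega_x)$ to $F_s$ is fixed by $s_1$, so the pullback of $T(\omega_x)$ to $F_s$ is fixed by $s_2$. This says that the seven pieces of $T\omega$ have equal pullbacks to each glued face of $\Om_2$. By Stokes' theorem, $T\omega$ lies in the domain of $d$, and $dT\omega=Td\omega$. On a Lipschitz domain, forms smooth up to the boundary are dense in the domain of $d$ for the graph norm. So this identity holds on the whole domain of $d$. The same argument applies to $T^{-1}$. Thus $T$ intertwines the closed operators $d$, their adjoints, and the absolute Laplacians. The relative case follows by applying the Hodge star.

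Finally, let $h$ be a topological symmetry of $D$. Take seven copies of $S^4$. For each edge of $\Gamma_i$ of color $s$, delete $\Int B_s$ from the two corresponding copies and identify the resulting boundaries by the identity. We obtain a connected sum $S_i$ of seven $4$-spheres, and $\Om_i\subset G_i\subset S_i$. By the disk theorem, the inclusion of the ball $G_i$ in $\R^4$ extends to a diffeomorphism $S_i\cong\R^4\cup\{\infty\}$. The permutation $\sigma=(12)(45)$ carries $\Gamma_1$ to $\Gamma_2$, preserving the color $c$ and interchanging $a$ and $b$. Mapping the $x$th copy of $S^4$ to the $\sigma(x)$th by $h$ gives a homeomorphism $(S_1,\Om_1)\to(S_2,\Om_2)$. The complement of $\Om_2$ is connected, so after an isotopy supported there this homeomorphism fixes $\infty$.
\end{proof}

We record how the unfoldings decompose when $F_c$ is a $3$-ball. Deleting the edges of color $c$ leaves the chains
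\begin{gather*}
\Gamma_1:\qquad 2\overset{b}{\text{---}}0\overset{a}{\text{---}}1\overset{b}{\text{---}}4,\qquad 3\overset{a}{\text{---}}6,\qquad 5,\\
\Gamma_2:\qquad 1\overset{a}{\text{---}}0\overset{b}{\text{---}}2\overset{a}{\text{---}}5,\qquad 3\overset{b}{\text{---}}6,\qquad 4.
\end{gather*}
Let $X_i$ be the union of the four tiles in the long chain, and let $V_i=D_3\cup D_6$. Ignoring orientations, we have a boundary connected sum
\begin{equation}\label{sum}
\Om_i=X_i\,\natural\,V_i\,\natural\,D .
\end{equation}
Here $V_1$ is the double of $D$ along $F_a$, and $V_2$ is its double along $F_b$.

\section{Exotic drums}

Let $C$ be Akbulut's cork \cite{A}. It is the contractible $4$-manifold described by a symmetric link of two unknots with linking number one, of which one is dotted and the other is $0$-framed. The symmetry of the link induces an orientation-preserving involution $\tau$ of $\bd C$. This involution interchanges the meridian $\mu$ of the $0$-framed component with the meridian $\mu'$ of the dotted one. The knot $\mu$ bounds the cocore of the $2$-handle. All framings below are measured against the Seifert framing. We use the following known results.

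\begin{enumerate}
\item[(i)] The double $C\cup_{\rm id}\overline C$ is $S^4$ \cite{M}. So is $C\cup_\tau\overline C$. Indeed, the $2$-handle of $\overline C$ is then attached along $\mu'$ and cancels the $1$-handle of $C$, leaving a $0$-framed unknot, a $3$-handle, and a $4$-handle.
\item[(ii)] There is a Stein structure on $C$ for which $\mu'$ has a Legendrian representative with $\tb=0$ \cite{AM}. The positive untwisted Whitehead double of such a knot has a Legendrian representative with $\tb=1$ \cite{R,AM}.
\item[(iii)] Attach a $2$-handle to a contractible Stein domain along a Legendrian knot with $\tb=1$ and rotation number $r$, using the framing $0$. The result is Stein, and a connected smoothly embedded surface of genus $g$ which generates its second homology satisfies $2g-2\ge|r|$. See \cite{E,LM} and \cite[Chapter 11]{GS}.
\item[(iv)] Every diffeomorphism of the boundary of a compact contractible $4$-manifold extends to a homeomorphism of the manifold \cite{F,FQ}.
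\end{enumerate}

Let $\kappa$ be the positive untwisted Whitehead double of $\mu$, with a fixed orientation, and let $\kappa'=\tau(\kappa)$. A neighborhood of the cocore is a $4$-ball in whose boundary $\kappa$ is unknotted, so $\kappa$ bounds a smooth disk $\delta\subset C$. On the other hand, $\kappa'$ has a Legendrian representative with $\tb=1$ by (ii).

We now describe three $4$-spheres. Each is divided into an inner and an outer half, and each has oriented disks properly embedded in its outer half.
\begin{itemize}
\item $\mathcal S=C\cup_{\rm id}\overline C$ has outer half $(\overline C,\delta)$. The disk meets the inner half in $\kappa$.
\item $\mathcal S'=C\cup_{\tau}\overline C$ also has outer half $(\overline C,\delta)$. The disk meets the inner half in $\kappa'$.
\item $\mathcal S_0=B^4\cup\overline{B}{}^4$ has in its outer half two parallel, coherently oriented copies of a slice disk for the square knot $J$. They meet the inner half in a link $L=L_a\cup L_b$.
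\end{itemize}
Fix $n\ge1$. Form the connected sum of $\mathcal S_0$ with $n$ copies of $\mathcal S$ at points of $L_a$, and with $n$ copies of $\mathcal S'$ at points of $L_b$. The sums are taken at boundary points of the disks, respecting halves, disks, and orientations. By (i) the result is $S^4$. Its inner half $D$ is a boundary sum of $B^4$ with $2n$ copies of $C$, and so is contractible. Its outer half contains two disjoint disks, whose boundaries in $\bd D$ are
\[ \alpha=L_a\#\kappa\#\cdots\#\kappa,\qquad \beta=L_b\#\kappa'\#\cdots\#\kappa'. \]
Let $B_a$ and $B_b$ be tubular neighborhoods of these disks in the outer half. Let $B_c$ be a small ball in the outer half which meets $D$ in a $3$-ball. Then $D$ is a tile, whose faces $F_a$ and $F_b$ are solid tori with cores $\alpha$ and $\beta$.

\begin{lem}\label{sym}
The tile $D$ is topologically symmetric.
\end{lem}

\begin{proof}
A half-turn in the normal direction to the slice disk for $J$, damped out to the identity, interchanges the two disks in the outer half of $\mathcal S_0$. It preserves all orientations. Each of these two disks has been summed with $n$ copies of the same pair $(\overline C,\delta)$. Hence the outer half of our $4$-sphere has a diffeomorphism interchanging its two disks. After an isotopy, this diffeomorphism interchanges $B_a$ and $B_b$ and preserves $B_c$. Its restriction to $\bd D$ extends to a homeomorphism of $D$ by (iv).
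\end{proof}

Each unfolding $\Om_i$ is a tree of contractible pieces, glued along four solid tori and two balls. So it is homotopy equivalent to a wedge of four $2$-spheres. In the decomposition \eqref{sum}, both $X_i$ and $V_i$ are simply connected, with $H_2(X_i)=\Z^3$ and $H_2(V_i)=\Z$. Let $e_i\in H_2(\Om_i)$ be a generator of $H_2(V_i)$.

\begin{lem}\label{genus}
The class $e_1$ is represented by a smoothly embedded sphere in $\Int\Om_1$. Every connected smoothly embedded surface in $\Int\Om_2$ which represents $e_2$ has genus at least $n$.
\end{lem}

\begin{proof}
Since $J$ is slice in $B^4$ and $\kappa$ is slice in $C$, the knot $\alpha$ bounds a smooth disk in $D$. The double of this disk is a sphere in $V_1$. It generates $H_2(V_1)\cong H_1(F_a)$.

For the second statement we embed $\Om_2$ in a Stein manifold. We use the following remark twice. Suppose that $A$ and $A'$ are compact connected $4$-manifolds with boundary and that $A'$ embeds in $S^4$. Deleting a small ball adjacent to $A'$ places $A'$ in $B^4$, meeting $\bd B^4$ in the $3$-ball used to form $A\,\natural\,A'$. Thus $A\,\natural\,A'$ embeds in $A\,\natural\,B^4\cong A$, by a map which induces the identity on the summand $H_2(A)$.

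By this remark and \eqref{sum}, $\Om_2$ embeds in $V_2$. There is a smooth reflection of $S^4$ in $\bd B_b$. It carries $D$ into $B_b$ and fixes $F_b$, so $V_2$ embeds in $D\cup B_b$. This inclusion is an isomorphism on $H_2$, since both groups are identified with $H_1(F_b)$. The ball $B_b$ is a $2$-handle attached to $D$ along $\beta$. Its framing is $0$, because $D\cup B_b$ lies in $S^4$.

Let $C_n$ be the boundary sum of the $n$ copies of $C$ through which $\beta$ passes. Let $K\subset\bd C_n$ be the connected sum of the $n$ copies of $\kappa'$. The remark disposes of the other $n$ copies of $C$, and it embeds $D\cup B_b$ in the union of $C_n$ with a $0$-framed $2$-handle along $J\#K$. Since $J$ is slice, $J\#K$ is concordant to $K$ in $\bd C_n\x I$. Capping the concordance with the core of a handle, we embed this union in
\[ Z=C_n\cup(\text{a $0$-framed $2$-handle along }K). \]
The composite embedding $\Om_2\to Z$ takes $e_2$ to a generator of $H_2(Z)=\Z$.

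The manifold $C_n$ is Stein. The Legendrian connected sum of $n$ knots with $\tb=1$ has $\tb=2n-1$. Stabilizing it $2n-2$ times with the appropriate sign gives a representative of $K$ with $\tb=1$ and $|r|\ge2n-2$. Now (iii) gives $g\ge n$.
\end{proof}

It remains to show that the class $\pm e_i$ is determined by the topology of the open set. This is the purpose of the link $L$.

\begin{lem}\label{rigid}
Every homeomorphism $\Int\Om_1\to\Int\Om_2$ takes $e_1$ to $\pm e_2$.
\end{lem}

\begin{proof}
We first work in one of the unfoldings, and drop the index $i$. Let $W$ be any of $\Om$, $X$, $V$. It is simply connected, and its intersection form vanishes because it lies in $\R^4$. The exact sequence of $(W,\bd W)$ therefore gives
\[ H_2(\bd W)\cong H_2(W),\qquad H_1(\bd W)\cong\Z^{b_2(W)}. \]
We have $\bd\Om=\bd X\#\bd V\#\bd D$, and $\bd D$ is a homology sphere. So $\pm e$ are the generators of the subgroup of $H_2(\bd\Om)$ consisting of those classes which have zero intersection with $H_1(\bd X)$. We will characterize the subgroup $H_1(\bd X)\subset H_1(\bd\Om)$ in terms of $\pi_1(\bd\Om)$.

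The manifold $\bd X$ is a chain of four pieces glued along three tori. The two middle pieces are copies of the exterior $E$ of $\alpha\cup\beta$ in $\bd D$. The two end pieces are copies of the exterior of $\alpha$ or of $\beta$. The meridians on the three tori generate $H_1(\bd X)$.

These tori are $\pi_1$-injective in the adjacent pieces. To see this, map the group of the knot $\alpha$ onto the group of $J$. Do so by abelianizing the groups of the summands $\kappa$, and by killing the groups of the copies of $\bd C$ which $\alpha$ misses. This map takes the peripheral subgroup of $\alpha$ isomorphically onto that of the nontrivial knot $J$. The same applies to $\beta$. Since $E$ is contained in both knot exteriors, its boundary tori inject as well. It follows that each piece is $\pi_1$-injective in $\bd X$.

Likewise, $\pi_1(E)$ retracts onto the group of the link $L$. The exterior of $L$ is the union of the exterior of $J$ with $S^1\x P$ along an incompressible torus, where $P$ is a pair of pants. Two of the boundary circles of $P$ are the meridians of $\alpha$ and $\beta$. Hence each middle piece contributes a subgroup of $\pi_1(\bd X)$ isomorphic to $\Z\x\pi_1(P)$, which contains both of its meridians. With a basepoint on the central torus, these two subgroups share the central meridian. Up to conjugacy, they contain all three meridians between them.

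Write $\pi_1(\bd X)$ as a free product of freely indecomposable groups. The group $\Z\x\pi_1(P)$ is freely indecomposable and not cyclic. By the Kurosh subgroup theorem, each of our two subgroups lies in a conjugate of a factor. Distinct conjugates of factors intersect trivially, so both lie in the same one, say $G$. Then $H_1(G)\to H_1(\bd X)$ is onto. The abelianization of a free product is the direct sum of the abelianizations, and $b_1(\bd V)=1$. Therefore $G$ is, up to conjugacy, the only indecomposable free factor of $\pi_1(\bd\Om)$ with first Betti number three. The indecomposable free factors which are not infinite cyclic are unique up to conjugacy. So the image $H_1(\bd X)$ of $H_1(G)$ is determined by $\pi_1(\bd\Om)$.

Now let $\varphi:\Int\Om_1\to\Int\Om_2$ be a homeomorphism. It is proper, so it carries a sufficiently thin open collar of $\bd\Om_1$ into a collar of $\bd\Om_2$. Projecting gives a map $f:\bd\Om_1\to\bd\Om_2$. The same procedure applied to $\varphi^{-1}$ gives a homotopy inverse for $f$. On second homology, $f_*$ agrees with $\varphi_*$ under the isomorphisms $H_2(\bd\Om_i)\cong H_2(\Om_i)$. By the previous paragraph, $f_*$ carries $H_1(\bd X_1)$ onto $H_1(\bd X_2)$. It also preserves intersection numbers up to sign. Thus $\varphi_*(e_1)=\pm e_2$.
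\end{proof}

\begin{thm}\label{main}
There are bounded simply connected Lipschitz domains in $\R^4$, with connected piecewise smooth boundary, which are isospectral and are carried one to the other by a homeomorphism of $\R^4$, but which are not diffeomorphic. In particular, they have the same Dirichlet spectrum and the same Neumann spectrum.

Moreover, for each $n\ge1$ there is such a pair, and a homology class represented by a smooth sphere in the first domain, whose image under every homeomorphism to the second domain has minimal genus at least $n$.
\end{thm}

\begin{proof}
Take the interiors of the unfoldings of $D$. By Theorem~\ref{unfold} and Lemma~\ref{sym}, they are isospectral and a homeomorphism of $\R^4$ carries one to the other. The statement about genus follows from Lemmas~\ref{genus} and~\ref{rigid}. It rules out a diffeomorphism of either orientation.
\end{proof}

Since the genus bound is arbitrarily large, infinitely many diffeomorphism types occur in these pairs.

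\section{Contractible drums}

The corks used in \S3 are contractible, so one might expect to be able to remove the second homology from our examples. The following result shows that this cannot be done by changing the tile.

\begin{thm}
If the unfolding $\Om_1$ of a tile is contractible, then $\Om_1$ and $\Om_2$ are diffeomorphic after their corners are rounded.
\end{thm}

\begin{proof}
Folding all seven tiles onto $D_0$ is a retraction, so $D$ is contractible. In particular, $\bd D$ is connected. The Mayer--Vietoris sequence then identifies $\widetilde H_k(\Om_1)$ with the direct sum, over the edges of $\Gamma_1$, of the groups $\widetilde H_{k-1}(F_s)$. Hence each face is acyclic, and so its boundary is a $2$-sphere. The faces lie in $3$-spheres, so they are balls by Alexander's theorem. In both trees the vertices $0,4,5,6$ are at even distance from $0$, and the vertices $1,2,3$ are at odd distance. Thus each $\Om_i$ is the boundary sum of four copies of $D$ and three copies of $\overline D$.
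\end{proof}

We do not know whether some other construction gives contractible Lipschitz domains with the properties in Theorem~\ref{main}. Nor does our method give domains with smooth boundary, since every unglued face meets the rest of the boundary in a corner.

\end{document}
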